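\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\dem}{\noindent{\em Proof: }}
\newcommand{\qed}{\hfill $\blacksquare$\par\medskip}
\newcommand{\A}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\BM}{H^{BM}}
\DeclareMathOperator{\Spec}{Spec}

\title{Images of quotient maps \\ for algebraic $\Ga$-actions \\ in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bonnet proved that the quotient map of an algebraic $\Ga$-action on $\CC^3$ is surjective. We give the sharp form of this theorem in every dimension and every characteristic. Consider the $\Ga$-actions on $\A^{m+1}$ whose ring of invariants is a polynomial ring in $m$ variables. We show that a closed subset $Z$ of $\A^m$ is disjoint from the image of the quotient map of some such action if and only if $Z$ has codimension at least $3$. In that case there is an action whose quotient map is flat and has image exactly $\A^m-Z$. Secondly, we describe what remains true for unipotent groups and for finitely generated rings of invariants which are not polynomial.
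\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of any characteristic, and let $U$ be a connected unipotent algebraic group, for instance the additive group $\Ga$. Suppose that $U$ acts on an affine variety $X=\Spec B$ and that the ring of invariants $A=B^U$ is finitely generated. The {\em quotient map} is the morphism
$$F:X\longrightarrow Y=\Spec A.$$
Adapting the terminology of \cite{Bo}, we say that the action {\em satisfies condition $(H)$} if $A$ is a polynomial ring $k[f_1,\dots,f_m]$. Any such choice of generators identifies $F$ with the map $(f_1,\dots,f_m):X\to\A^m$.

Every non-trivial $\Ga$-action on $\CC^3$ satisfies $(H)$ with $m=2$, by a theorem of Miyanishi \cite{Mi2}, and Bonnet \cite{Bo} proved that its quotient map is surjective. Kaliman extended this to smooth factorial complex affine threefolds with $H_3=0$, and observed that his method applies to free unipotent actions with a two-dimensional quotient \cite[Remarks 3.3 and 5.5]{Ka1}. Daigle and Kaliman \cite{DK} extended it to affine $3$-space over any field of characteristic zero. In all these results the quotient is a surface. The quotients of certain fourfolds are studied in \cite{Ka2}, but surjectivity already fails on $\CC^4$. Indeed Bonnet's example
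$$(x,y,u,v)\longmapsto (x,y,xu+yv)$$
is a quotient map which misses all the points of a line except one.

The statement that survives in higher dimension is obtained by regarding a point of the plane as a closed subvariety of codimension $2$. It admits a converse. We give the empty set infinite codimension.

\begin{theorem}\label{main}
Let $Z$ be a closed subset of $\A^m$. The following conditions are equivalent:
\begin{itemize}
\item[(i)] $Z$ has codimension at least $3$.
\item[(ii)] Some action of a connected unipotent group on an affine space $\A^n$ satisfies $(H)$ and has a quotient map $F:\A^n\to\A^m$ whose image does not meet $Z$.
\item[(iii)] Some $\Ga$-action on $\A^{m+1}$ satisfies $(H)$ and has a flat quotient map $F:\A^{m+1}\to\A^m$ whose image is exactly $\A^m-Z$.
\end{itemize}
\end{theorem}
Thus, under $(H)$, the image of the quotient map of an action on an affine space {\em meets every closed subvariety of codimension $2$}. For $m=2$, $n=3$ and $k=\CC$, this is Bonnet's theorem. Moreover the open sets which occur as images are exactly the complements of closed sets of codimension at least $3$. For arbitrary polynomial maps between affine spaces the corresponding bound is $2$ (see \cite{Ar}, \cite{Ku}, and also \cite{Ba}).

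The implication (ii)$\Rightarrow$(i) rests on Bonnet's idea that a missing set of codimension $2$ is detected in degree $3$. Instead of lifting cycles, we compare two long exact sequences, as Kaliman does for threefolds in \cite[Proposition 3.2]{Ka1}. This shows that $F^*$ is injective in cohomology outside a set of codimension $2$, see section {\bf 3}. The implication (i)$\Rightarrow$(iii) is an explicit construction, given in section {\bf 4}. Starting from a linear projection, we perform $m-2$ affine modifications in the sense of \cite{KZ}. Each one replaces $Z$ by a hyperplane section, until nothing is left. Between them we insert shears which fix a given set of codimension at least $2$ pointwise, a device due to Gromov and Winkelmann (see \cite{Wi2}).

Secondly, we remove condition $(H)$. We write $H^q$ for \'etale cohomology with coefficients in $\Q_\ell$, where $\ell$ is a prime invertible in $k$.

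\begin{theorem}\label{second}
Let a connected unipotent group act on a smooth affine variety $X$ such that $H^3(X)=0$. Assume that the ring of invariants $A$ is finitely generated, and let $F:X\to Y$ be the quotient map.
\begin{itemize}
\item[(a)] If $f,g\in A$ have no common zero on $X$, then $fA+gA=A$.
\item[(b)] If $Y$ is smooth, the closed subvarieties of codimension $2$ which do not meet $F(X)$ have linearly independent classes in $H^4(Y)$.
\item[(c)] If $\dim Y\leq 3$, then $F(X)$ meets every closed subvariety of codimension at most $2$.
\end{itemize}
\end{theorem}
Finite generation is automatic in transcendence degree at most $2$ (see \cite{Za}), and then (c) says that $F$ is surjective. Assertion (a) fails for three functions on $\A^4$, and (c) fails for a $\Ga$-action on $\A^5$. We do not know whether (a) holds without finite generation. The proof is in section {\bf 5}, where we also extend Bonnet's topological reformulation of his theorem to all dimensions:

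\begin{corollary}\label{top}
Let $F:\CC^n\to\CC^m$ be a dominant polynomial map whose critical locus has codimension at least $2$, and whose general fibres have the rational homology of a point. Then the image of $F$ meets every closed subvariety of codimension $2$.
\end{corollary}

The image of a quotient map need not be open, and we do not classify the images which are not. In section {\bf 6} we show that they are subject to a further restriction, and we give two examples.

\section{Some preliminary results}

Varieties are irreducible, and closed subsets carry their reduced structure. For a morphism $F:X\to Y$ from a smooth variety to a normal variety, consider the following conditions:
\begin{itemize}
\item[$(A_1)$] The image of $F$ contains the generic point of every prime divisor of $Y$.
\item[$(A_2)$] There is a dense open set $Y_0\subset Y$ such that $F^*:H^*(O)\to H^*(F^{-1}(O))$ is bijective for every open set $O\subset Y_0$.
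\end{itemize}
The first two lemmas are standard.

\begin{lemma}\label{quot}
Let a connected unipotent group $U$ act on a smooth affine variety $X=\Spec B$, with $A=B^U$ finitely generated. Then $Y=\Spec A$ is normal, and the quotient map satisfies $(A_1)$ and $(A_2)$.
\end{lemma}
\dem We have $A=B\cap k(Y)$, so $A$ is normal. Suppose that the generic point of a prime divisor $D$ is not in $F(X)$. Then some $c\in A$ vanishes on $F^{-1}(D)$ but not on $D$. Choose $\phi\in k(Y)$ whose only polar divisor is $D$. Then $\phi\in B_c$, so that $c^N\phi\in B\cap k(Y)=A$ for large $N$. This is impossible, since $c^N\phi$ has a pole along $D$. Hence $(A_1)$ holds.

For $(A_2)$, it is enough to find $a\neq0$ in $A$ such that $B_a$ is a polynomial ring over $A_a$. We prove this for any finitely generated domain $B$, by induction on $\dim U$. Choose a central subgroup $U'\simeq\Ga$. If it acts trivially, we pass to $U/U'$. Otherwise, for $b\in B$, view $s\cdot b$ as a polynomial in $s\in U'$, and let $d$ be the least positive degree that occurs. If $b$ has degree $d$ and leading coefficient $c$, then $c\in B^{U'}$ and $B_c$ is the polynomial ring $B^{U'}_c[b]$ (see \cite[Chapter I, \S1]{Mi1}). These leading coefficients form, together with $0$, a $U$-stable vector space, because $U'$ is central. Hence we may take $c$ in $A$. We conclude by applying the induction hypothesis to the action of $U/U'$ on $B_c^{U'}\simeq B_c/(b)$. \qed

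\begin{lemma}\label{action}
Let $F:\A^{m+1}\to\A^m$ be a polynomial map whose image contains the complement of a closed set of codimension at least $2$. Assume that $F$ is a trivial $\A^1$-bundle over $\{a\neq0\}$ for some non-zero polynomial $a$. Then $F$ is the quotient map of a $\Ga$-action.
\end{lemma}
\dem Let $A\subset B=k[x_1,\dots,x_{m+1}]$ be the ring generated by the components of $F$, and write $B_a=A_a[y]$. The $\Ga$-action $y\mapsto y+a^Ms$ on $B_a$ sends $x_i$ to $x_i+\sum_{l\geq1}b_{il}a^{Ml}s^l$, where the $b_{il}\in B_a$ do not depend on $M$. For large $M$ it therefore restricts to $B$, with ring of invariants $B\cap A_a$. Write an element of this ring as $P/Q$, with $P,Q$ coprime in $A$. Then $P$ vanishes on $\{Q=0\}\cap F(\A^{m+1})$, which is dense in $\{Q=0\}$. So $Q$ is constant and $B\cap A_a=A$. \qed

We omit Tate twists, and we denote Borel--Moore homology by $\BM_q$. We use its localization sequence, proper push-forward, cap product and cycle classes, with their usual compatibilities (see \cite{La}, or \cite[Chapter 19]{Fu} over $\CC$). We also use the following facts (see \cite{La} and \cite[Chapter VI]{Mil}).
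\begin{itemize}
\item If $\dim Z\leq d$, then $\BM_q(Z)=0$ for $q>2d$, and the $d$-dimensional components of $Z$ form a basis of $\BM_{2d}(Z)$.
\item If $Z$ is closed in a smooth variety $Y$ of dimension $m$, then $H^q_Z(Y)=\BM_{2m-q}(Z)$. If $Z$ is a smooth divisor, multiplication by its Thom class identifies $H^{q-2}(Z)$ with $H^q_Z(Y)$.
\item (Artin vanishing) A constructible sheaf on an affine variety, supported on a closed set of dimension $d$, has no cohomology in degrees $>d$.
\end{itemize}

\section{Injectivity in cohomology}

In this section, $F:X\to Y$ is a morphism from a smooth variety to a normal variety which satisfies $(A_1)$ and $(A_2)$.

\begin{proposition}\label{inj}
There is a closed set $T_0\subset Y$ of codimension at least $2$, containing the singular locus, such that $F^*:H^*(W)\to H^*(F^{-1}(W))$ is injective for every open set $W\subset Y-T_0$.
\end{proposition}
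\dem Let $D_1,\dots,D_r$ be the prime divisors contained in $Y-Y_0$. By $(A_1)$, some component $E_i$ of $F^{-1}(D_i)$ dominates $D_i$. Since $D_i$ is defined by one equation near its generic point, $E_i$ is a divisor. Hence it is a component of $F^{-1}(Y-Y_0)$. Let $E_i^\circ$ be the dense open subset of $E_i$ on which $F^{-1}(Y-Y_0)$ is smooth. Let $N_i$ be the closure in $E_i^\circ$ of a closed point of the generic fibre of $E_i^\circ\to D_i$. We choose $T_0$ so that, outside $T_0$:
\begin{itemize}
\item $Y$ is smooth, and $Y-Y_0$ is the disjoint union of the $D_i$, which are smooth;
\item every map $N_i\to D_i$ is finite and flat.
\end{itemize}
Given $W$, set
$$D=W-Y_0,\qquad E=F^{-1}(W)\cap\bigcup_i E_i^\circ,\qquad X'=F^{-1}(W-D)\cup E.$$
As $E$ is open in $F^{-1}(D)$, the set $X'$ is open in $F^{-1}(W)$. The preimage of $D$ in $X'$ is the smooth divisor $E$. So $F^*$ gives a commutative diagram with exact rows:
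$$\begin{array}{ccccccc}
H^{q-1}(W-D)&\to&H^q_D(W)&\to&H^q(W)&\to&H^q(W-D)\\
\downarrow&&\downarrow&&\downarrow&&\downarrow\\
H^{q-1}(X'-E)&\to&H^q_E(X')&\to&H^q(X')&\to&H^q(X'-E).
\end{array}$$
The two outer vertical arrows are bijective by $(A_2)$. The Thom class of $D_i$ pulls back to $e_i$ times that of $E_i^\circ$, where $e_i>0$ is the multiplicity of $E_i$ in $F^*D_i$. Thus the second vertical arrow is the direct sum of the maps
$$e_iF^*:H^{q-2}(D_i\cap W)\longrightarrow H^{q-2}(E_i^\circ\cap F^{-1}(W)).$$
If we compose such a map with restriction to $N_i$, and then with the trace of $N_i\to D_i$, we obtain multiplication by a positive integer. So the second arrow is injective. By the four lemma the third one is injective too, and it factors through $H^q(F^{-1}(W))$. \qed

\begin{corollary}\label{indep}
Assume that $Y$ is smooth and that $H^3(X)=0$. Let $Z\subset Y$ be a closed set disjoint from $F(X)$. Then $Z$ has codimension at least $2$, and its components of codimension $2$ have linearly independent classes in $H^4(Y)$.
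\end{corollary}
\dem The first assertion follows from $(A_1)$ and the dominance of $F$. Put $W=Y-(Z\cup T_0)$. The restriction $H^3(Y-Z)\to H^3(W)$ is injective, because we remove a set of codimension at least $2$ from a smooth variety. By proposition \ref{inj}, the map $H^3(Y-Z)\to H^3(F^{-1}(W))$ is then injective. Since $F(X)\subset Y-Z$, it factors through $H^3(X)=0$. Therefore $H^3(Y-Z)=0$, and $H^4_Z(Y)\to H^4(Y)$ is injective. The components of codimension $2$ form a basis of $H^4_Z(Y)$. \qed

\section{Proof of the first theorem}

Since $H^3(\A^n)=0$ and $H^4(\A^m)=0$, the implication (ii)$\Rightarrow$(i) follows from lemma \ref{quot} and corollary \ref{indep}. The implication (iii)$\Rightarrow$(ii) is clear. It remains to prove (i)$\Rightarrow$(iii). If $Z$ is empty, a translation will do. So we assume that $m\geq3$ and $\dim Z\leq m-3$.

\subsection{Choice of coordinates}

Given affine coordinates $t_1,\dots,t_m$ and an index $2\leq j\leq m$, we set
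$$Z_j=Z\cap\{t_{j+1}=\dots=t_m=0\}\subset\A^j.$$
For a general choice of these coordinates:
\begin{itemize}
\item $\dim Z_j\leq j-3$ for all $j$, and in particular $Z_2=\emptyset$;
\item for $j\geq3$, the projection $Z_j\to\A^{j-2}$ onto the first $j-2$ coordinates is finite.
\end{itemize}
The first property is the dimension formula for a general linear section. For the second, the closure of $Z$ meets the hyperplane at infinity in codimension at least $3$. So it does not meet the line at infinity of a general $(t_{j-1},t_j)$-plane, and the projection along this plane is finite on $Z$.

We fix such coordinates. We denote by $x_1,\dots,x_{m+1}$ the coordinates of the source $\A^{m+1}$, and we put
$$\widetilde Z_j=Z_j\times\A^{m+1-j}\subset\A^{m+1}.$$
By a {\em curve of degree $\leq N$} we mean a map $\gamma=(\gamma_1,\dots,\gamma_{m+1}):\A^1\to\A^{m+1}$ whose components are polynomials of degree $\leq N$.

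\subsection{Construction of an automorphism}

\begin{lemma}\label{shear}
Let $3\leq j\leq m$ and $N\geq1$. There is an automorphism $\psi$ of $\A^{m+1}$ which preserves the functions $x_1,\dots,x_{j-2}$, fixes $\widetilde Z_j$ pointwise, and has the following property. Let $\gamma$ be a curve of degree $\leq N$ whose image does not meet $\widetilde Z_j$. If $\gamma_1,\dots,\gamma_{j-1}$ are constant and $\gamma_{j+1}$ is not, then $(\psi\circ\gamma)_j$ is not constant.
\end{lemma}
\dem For $\lambda\in k$, consider the projection
$$\pi_\lambda:\A^j\longrightarrow\A^{j-1},\qquad x\longmapsto(x_1,\dots,x_{j-2},x_{j-1}-\lambda x_j).$$
It is finite on $Z_j$, so $\pi_\lambda(Z_j)$ is closed. Let $p\in\A^j-Z_j$. Only finitely many points of $Z_j$ have the same first $j-2$ coordinates as $p$. Hence $\pi_\lambda(p)\notin\pi_\lambda(Z_j)$ for some $\lambda$, and some polynomial factoring through $\pi_\lambda$ vanishes on $Z_j$ but not at $p$. By noetherianity, there are scalars $\lambda_1,\dots,\lambda_r$ and polynomials $g_1,\dots,g_r\in k[x_1,\dots,x_j]$ such that $g_i$ factors through $\pi_{\lambda_i}$ and
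$$Z_j=\{g_1=\dots=g_r=0\}.$$
Let $e_1,\dots,e_{m+1}$ be the standard basis, and set
$$\tau_i(x)=x+x_{j+1}^{N+i}\,g_i(x)\,(\lambda_ie_{j-1}+e_j),\qquad \psi=\tau_r\circ\dots\circ\tau_1.$$
Each $\tau_i$ is an automorphism, since $x_{j+1}$ and $g_i$ are constant in the direction $\lambda_ie_{j-1}+e_j$. It changes only $x_{j-1}$ and $x_j$, it fixes $\widetilde Z_j$ pointwise, and it is congruent to the identity modulo $x_{j+1}^{N+i}$.

Let $\gamma$ be as in the statement, put $u=\gamma_{j+1}$, and suppose that $(\psi\circ\gamma)_j$ is a constant $c$. Then $\gamma_j\equiv c$ modulo $u^{N+1}$. Since $\deg\gamma_j\leq N$ and $u$ is not constant, this forces $\gamma_j=c$. So $(\gamma_1,\dots,\gamma_j)$ is a constant point $p$, and $p\notin Z_j$. Let $i$ be the first index such that $g_i(p)\neq0$. The maps $\tau_1,\dots,\tau_{i-1}$ leave $\gamma$ unchanged, and therefore
$$c=(\psi\circ\gamma)_j\equiv c+g_i(p)\,u^{N+i}\pmod{u^{N+i+1}}.$$
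This is a contradiction. \qed

\subsection{Construction of the quotient map}

\begin{proposition}\label{induct}
For every $j$ with $2\leq j\leq m$, there are a polynomial map $F:\A^{m+1}\to\A^m$ and an integer $N\geq1$ such that:
\begin{itemize}
\item[(1)] the first $j-1$ components of $F$ are $x_1,\dots,x_{j-1}$;
\item[(2)] $F^{-1}(Z)=\widetilde Z_j$;
\item[(3)] for $t\notin Z$, the set $F^{-1}(t)$ is a non-empty finite union of images of curves $\gamma$ of degree $\leq N$ with $\gamma_{j+1}$ non-constant;
\item[(4)] $F$ is a trivial $\A^1$-bundle over $\{a\neq0\}$ for some non-zero polynomial $a$.
\end{itemize}
\end{proposition}
\dem We use descending induction on $j$. For $j=m$, take $F=(x_1,\dots,x_m)$ and $N=1$. Assume that $F$ and $N$ have been found for some $j\geq3$, and let $\psi$ be given by lemma \ref{shear}. As $\dim Z_j\leq j-3$, there is a non-zero polynomial $h\in k[x_1,\dots,x_{j-2}]$ vanishing on $Z_j$. We set
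$$\sigma(x)=(x_1,\dots,x_{j-1},h(x)x_j,x_{j+1},\dots,x_{m+1}),\qquad F'=F\circ\psi^{-1}\circ\sigma,$$
and we check that $F'$ has the four properties for the index $j-1$.

Property (1) holds because $\psi$ and $\sigma$ preserve $x_1,\dots,x_{j-2}$. For (2), we have $F'^{-1}(Z)=\sigma^{-1}(\widetilde Z_j)$. If $\sigma(x)\in\widetilde Z_j$, then $h(x)=0$, so that $(x_1,\dots,x_{j-1},0)\in Z_j$, that is $x\in\widetilde Z_{j-1}$. Conversely, if $x\in\widetilde Z_{j-1}$, then $h(x)=0$ and $\sigma(x)\in\widetilde Z_j$.

For (3), fix $t\notin Z$, and let $\gamma$ be one of the curves whose images make up $F^{-1}(t)$. By (1) and (2) for $F$, lemma \ref{shear} applies to $\gamma$. So the $j$-th component of $\delta=\psi\circ\gamma$ is not constant. The fibre $F'^{-1}(t)$ is the union of the sets $\sigma^{-1}(\delta(\A^1))$, and $h$ takes the constant value $c=h(t_1,\dots,t_{j-2})$ along $\delta$. There are two cases.
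\begin{itemize}
\item If $c\neq0$, then $\sigma^{-1}(\delta(\A^1))$ is the image of the curve obtained from $\delta$ by dividing its $j$-th component by $c$.
\item If $c=0$, then $\sigma^{-1}(\delta(\A^1))$ is the union of the lines $\delta(s)+k\,e_j$, where $s$ runs over the roots of $\delta_j$. As $\delta_j$ is not constant, this set of roots is finite and non-empty.
\end{itemize}
In both cases we get curves of degree $\leq N\deg\psi$ whose $j$-th component is not constant. This proves (3). Finally $\sigma$ is an isomorphism over $\{h\neq0\}$, so (4) holds with $a$ replaced by $a\cdot h(t_1,\dots,t_{j-2})$. \qed

\noindent{\em End of the proof of theorem \ref{main}:} Let $F$ be the map obtained for $j=2$. Since $Z_2$ is empty, (2) and (3) show that the image of $F$ is $\A^m-Z$, and that all its non-empty fibres have dimension $1$. As its source and target are smooth, $F$ is flat. By (4) and lemma \ref{action}, it is the quotient map of a $\Ga$-action. \qed

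\section{Actions without condition $(H)$}

We keep the notation of theorem \ref{second}, and we put $n=\dim X$ and $m=\dim Y$. Assertion (b) follows from lemma \ref{quot} and corollary \ref{indep}. For the other two, we need a version of that corollary in which $Y$ may be singular.

\begin{lemma}\label{res}
Let $Z\subset Y$ be a closed set disjoint from $F(X)$. Let $\rho:Y'\to Y$ be a proper birational morphism which is an isomorphism over the smooth locus, and put $Z'=\rho^{-1}(Z)$. If $\theta\in H^4_{Z'}(Y')$ has zero image in $H^4(Y')$, then $\rho_*(\theta\cap[Y'])=0$ in $\BM_{2m-4}(Z)$.
\end{lemma}
\dem Write $\theta=\partial\alpha$ with $\alpha\in H^3(Y'-Z')$. Put $W=Y-(Z\cup T_0)$, and identify $W$ with $\rho^{-1}(W)$. Let $G$ be the closure of $F^{-1}(W)$ in $X\times_YY'$. The projection $p:G\to X$ is proper, and it is an isomorphism over $F^{-1}(W)$. The other projection $q$ takes its values in $Y'-Z'$. The class
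$$p_*(q^*\alpha\cap[G])\in\BM_{2n-3}(X)=H^3(X)=0$$
restricts to $F^*(\alpha_{|W})$ on $F^{-1}(W)$. So $\alpha_{|W}=0$ by proposition \ref{inj}. It follows that
$$\beta=\rho_*(\alpha\cap[Y'-Z'])\in\BM_{2m-3}(Y-Z)$$
restricts to zero on $W$. Since $\dim T_0\leq m-2$, we have $\BM_{2m-3}(T_0-Z)=0$, and hence $\beta=0$. The boundary of $\beta$ in $\BM_{2m-4}(Z)$ is $\pm\rho_*(\theta\cap[Y'])$. \qed

\noindent{\em Proof of theorem \ref{second}(a):} Suppose that $Z=\{f=g=0\}\subset Y$ is not empty. By $(A_1)$ and Krull's theorem, it has pure codimension $2$. Let $\theta\in H^4_Z(Y)$ be the pull-back by $(f,g):Y\to\A^2$ of the class of the origin in $H^4_{\{0\}}(\A^2)$. Its image in $H^4(Y)$ is zero, because $H^4(\A^2)=0$. On the other hand, $\theta\cap[Y]$ is the class of the intersection cycle of the Cartier divisors of $f$ and $g$. This cycle has a positive coefficient on every component of $Z$. This contradicts lemma \ref{res} for $Y'=Y$. \qed

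\noindent{\em Proof of theorem \ref{second}(c):} After multiplying $X$ and $Y$ by an affine space with trivial action, we may assume that $m=3$. By $(A_1)$, it is enough to exclude a closed irreducible curve $C\subset Y$ disjoint from $F(X)$. Choose a projective birational morphism $\rho:Y'\to Y$, with $Y'$ smooth, which is an isomorphism over the smooth locus of $Y$. It exists by Hironaka's theorem in characteristic zero, and by \cite{CP} in positive characteristic. Let $E_1,\dots,E_r$ be the prime divisors that $\rho$ contracts to points. They are projective surfaces.

We first claim that the restriction map
\begin{equation}\label{leray}
H^4(Y')\longrightarrow\bigoplus_i H^4(E_i)
\end{equation}
is injective. The sheaf $R^q\rho_*\Q_\ell$ is supported in dimension $\leq1$ for $q=1,2$, and on a finite set for $q=3,4$. Since $Y$ is an affine threefold, Artin vanishing gives $H^{4-q}(Y,R^q\rho_*\Q_\ell)=0$ for $0\leq q\leq3$. By proper base change, $H^0(Y,R^4\rho_*\Q_\ell)=\bigoplus_iH^4(E_i)$. The claim follows from the Leray spectral sequence.

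Let $I$ be the set of indices $i$ such that $\rho(E_i)\in C$. Let $\Sigma$ be a general hyperplane section of the quasi-projective variety $Y'$, and put $\Gamma_i=E_i\cdot\Sigma$. The $\Gamma_i$ are non-zero effective divisors on the smooth surface $\Sigma$, with no common components. They are contracted by the proper birational map $\Sigma\to\rho(\Sigma)$. The intersection form on the exceptional curves of such a map is negative definite (see \cite[Theorem 10.1]{Ko}). Hence the matrix $(E_i\cdot\Gamma_j)_{i,j\in I}$ is invertible.

Choose a closed irreducible curve $C'\subset Y'$ mapping onto $C$. There are rational numbers $a_j$ such that the cycle
$$z=C'+\sum_{j\in I}a_j\Gamma_j$$
satisfies $E_i\cdot z=0$ for all $i\in I$. The same holds for $i\notin I$, because $z$ is supported on $Z'=\rho^{-1}(C)$. So the class $\theta\in H^4_{Z'}(Y')$ of $z$ restricts to zero on every $E_i$. By the injectivity of (\ref{leray}), its image in $H^4(Y')$ is zero. But $\rho_*(\theta\cap[Y'])=\rho_*[z]$ is a positive multiple of $[C]$, which contradicts lemma \ref{res}. \qed

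\noindent{\em Proof of corollary \ref{top}:} Over a dense Zariski open set, $F$ is a locally trivial topological fibration \cite[Corollaire 5.1]{Ve}. So $(A_2)$ follows from the Leray spectral sequence and the comparison with singular cohomology. Suppose that $(A_1)$ fails for a prime divisor $\{P=0\}$. Since $F$ is dominant, $\{P\circ F=0\}$ is a non-empty hypersurface, and $F$ maps it into a set of dimension $\leq m-2$. Then $dF$ has rank $\leq m-1$ along this hypersurface, contrary to the hypothesis. We conclude by corollary \ref{indep}. \qed

\section{Non-open images and two examples}

In view of theorem \ref{main}, one might hope that any constructible set containing no closed subvariety of codimension $\leq2$ can be missed by a quotient map. The next result shows that this is false. For instance, a smooth plane cubic in $\A^3$ with one point removed is never missed. It should be compared with Jelonek's theorem \cite{Je} on the non-properness set of a polynomial map, and with \cite[Proposition 3.2(iii)]{Ka1}.

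\begin{proposition}
Let $F:\A^n\to\A^3$ be the quotient map of an action of a connected unipotent group satisfying $(H)$. Let $C\subset\A^3$ be a closed irreducible curve such that $S=C\cap F(\A^n)$ is finite. Then the normalization $\widetilde C$ of $C$ is isomorphic to $\A^1$.
\end{proposition}
\dem Let $\eta\in H^1(\widetilde C,\mathbb Z_\ell)$, and let $\theta$ be its push-forward to $\BM_1(C,\mathbb Z_\ell)=H^5_C(\A^3,\mathbb Z_\ell)$. We claim that $F^*\theta$ vanishes in
$$H^5_{F^{-1}(C)}(\A^n,\mathbb Z_\ell)=\bigoplus_{s\in S}H^5_{F^{-1}(s)}(\A^n,\mathbb Z_\ell).$$
Fix $s\in S$ and $r\geq1$. As $\widetilde C\to\A^3$ is finite, $\eta$ vanishes modulo $\ell^r$ over some \'etale neighbourhood $Y'$ of $s$ in $\A^3$, and then so does $\theta$. We may assume that only one point of $Y'$ lies over $S$. The \'etale map $\A^n\times_{\A^3}Y'\to\A^n$ is an isomorphism over $F^{-1}(s)$. By excision, the $s$-component of $F^*\theta$ vanishes modulo $\ell^r$. Since $r$ is arbitrary, the claim follows.

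We return to coefficients in $\Q_\ell$, and write $\theta=\partial\alpha$ with $\alpha\in H^4(\A^3-C)$. Since $\partial F^*\alpha=0$ and $H^4(\A^n)=0$, we have $F^*\alpha=0$. By proposition \ref{inj}, $\alpha$ vanishes on the complement of the curve $T=C\cup T_0$. So $\theta$ has zero image in $\BM_1(T)$. Restricting to the points of $C$ at which $T$ is smooth, we see that $\eta$ vanishes on a dense open subset of $\widetilde C$, hence in $H^1(\widetilde C)$. Thus $H^1(\widetilde C)=0$, and the smooth affine curve $\widetilde C$ is $\A^1$. \qed

\subsection{First example}

Here is a small instance of theorem \ref{main}(iii). On $\A^4$, with coordinates $x,y,z,u$, set
$$f_1=x,\qquad f_2=1+xz-yu,\qquad f_3=u-yf_2.$$
These polynomials are invariant under the action
$$s\cdot(x,y,z,u)=\bigl(x,\ y+xs,\ z+(u+yf_2)s+xf_2s^2,\ u+xf_2s\bigr).$$
The fibre of $F=(f_1,f_2,f_3)$ over $(t_1,t_2,t_3)$ is given by $x=t_1$, $u=t_3+t_2y$ and
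$$t_1z=t_2y^2+t_3y+t_2-1.$$
It is empty over the origin, and it is a curve over every other point. Over $\{t_1\neq0\}$, the map $F$ is a trivial $\A^1$-bundle with fibre coordinate $y$. As in lemma \ref{action}, the ring of invariants is therefore $k[f_1,f_2,f_3]$. So $F$ is a flat quotient map with image $\A^3-\{0\}$. The three invariants $f_1,f_2,f_3$ have no common zero, yet they generate a proper ideal of the ring of invariants. Thus theorem \ref{second}(a) does not extend to three functions.

\subsection{Second example}

The following action on $\A^5$ is due to Winkelmann \cite{Wi1}. Put $w=x_1y_2-x_2y_1$ and
$$s\cdot(x_1,x_2,y_1,y_2,z)=\bigl(x_1,\ x_2,\ y_1+sx_1,\ y_2+sx_2,\ z+s(1+w)\bigr).$$
The invariants $x_1,x_2,w$ and $p_i=x_iz-(1+w)y_i$, for $i=1,2$, define a map $F$ to the smooth four-dimensional quadric
$$Y=\{x_2p_1-x_1p_2=w(1+w)\}.$$
Over each of the open sets $\{x_1\neq0\}$, $\{x_2\neq0\}$ and $\{1+w\neq0\}$, it is a trivial $\Ga$-bundle, with fibre coordinate $y_1$, $y_2$ and $z$ respectively. These sets cover the complement of the plane $\Pi=\{x_1=x_2=1+w=0\}$, which has codimension $2$ in $Y$. Hence $F$ is the quotient map. Its image does not meet $\Pi$, because $x_1=x_2=0$ forces $w=0$ on $\A^5$. So the bound $\dim Y\leq3$ in theorem \ref{second}(c) is optimal, and condition $(H)$ cannot simply be dropped in higher dimension. By theorem \ref{second}(b), the class of $\Pi$ in $H^4(Y)$ is not zero.

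\end{document}
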